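\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\RP}{\R P^1}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{Solvable Baumslag--Solitar actions on $S^1$:\\
smooth classification and the exact range of rigidity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Burslem and Wilkinson classified the faithful real-analytic actions of $\BS(1,n)$ on the circle, and the $C^r$ actions that satisfy a spectral inequality. We remove the inequality and treat every real $r>1$, as well as $r=\infty$. We find the functional moduli that appear when the inequality fails, and determine which faithful $C^r$ actions are locally rigid. We also prove that their global rigidity theorem holds in a Denjoy--Carleman class if and only if the class is quasianalytic. One step answers a question of Bonatti, Monteverde, Navas and Rivas about $C^{1+\tau}$ actions, under the optimal condition on the modulus of continuity.
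\end{abstract}

\section*{Introduction}

Fix $n\ge2$ and let
\[
\Gamma=\BS(1,n)=\langle a,b\mid aba^{-1}=b^n\rangle .
\]
The main theorem of Burslem and Wilkinson \cite{BW} says that $\Gamma$ has only countably many faithful real-analytic actions on $S^1$ up to analytic conjugacy, and lists them. They also show that a $C^r$ action belongs to this list if every non-repelling periodic point of $a$ attracts strongly enough. Without that condition their conclusion fails, even for $r=\infty$. The remaining actions have been described up to topological conjugacy or semiconjugacy \cite{Nav,GL,BMNR}.

This paper describes them up to smooth conjugacy and locates the point at which rigidity ends. Among the results are the following.
\begin{itemize}
\item The group $\Gamma$ is globally rigid in every quasianalytic Denjoy--Carleman class. In every other Denjoy--Carleman class it has a continuum of topologically distinct faithful actions.
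\item For $1<r\le\infty$, a faithful $C^r$ action is determined by the image of $a$, finitely many tangent vectors and a symmetry of finite order. We decide exactly which data occur when $r=\infty$, and for all $r$ when the relevant periodic points are hyperbolic.
\item At a sink of multiplier $n^{-1/s}$ with $s>r-1$, the moduli are functions that have $(r-1)/s$ \emph{more} derivatives than the action itself. This exponent is exact.
\end{itemize}

\section{Statement of results}

\subsection{Notation and preliminary definitions}

If $r=m+\alpha$ with $m$ an integer and $0<\alpha<1$, then $C^r$ means $C^m$ with $\alpha$-H\"older $m$th derivative. A map is \emph{$r$-flat} at $q$ if it is $C^r$ near $q$ and its derivatives of order at most $r$ at $q$ are those of the identity. The symbol $O_r(\cdot)$ stands for $o(\cdot)$ when $r$ is an integer and for $O(\cdot)$ otherwise.

Unless stated otherwise, $1<r\le\infty$. Let $\mathcal R^r$ be the set of representations $\Gamma\to\Diff^r(S^1)$; they may reverse orientation. As in \cite{BW}, a representation is \emph{locally rigid} if all elements of $\mathcal R^r$ in some $C^1$ neighborhood of it are $C^r$ conjugate to it. The group is \emph{globally rigid} if its faithful representations are locally rigid and form countably many conjugacy classes. The same terms apply to other regularity classes.

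The \emph{standard representation} $\rho_n$ acts on $\RP$ by $a(x)=nx$ and $b(x)=x+1$. A \emph{ramified lift} of $\rho_n$ is an analytic action that projects to $\rho_n$ under an analytic surjection $S^1\to\RP$ which is a finite covering, without critical points, over $\RP\setminus\{\infty\}$. Theorem~1.1 of \cite{BW} states that the faithful analytic representations form countably many analytic conjugacy classes, each containing a ramified lift of $\rho_n$.

\subsection{Global rigidity and quasianalyticity}

Let $M=(m_k)_{k\ge0}$ be a log-convex sequence with $m_0=m_1=1$. The \emph{Denjoy--Carleman class} $C^M$ consists of the smooth functions that locally satisfy $|u^{(k)}|\le C^{k+1}k!\,m_k$ for all $k$. It contains the analytic functions and is closed under products, composition and inversion of diffeomorphisms; see \cite{BM}. It is \emph{quasianalytic} if its germs are determined by their Taylor series. By the Denjoy--Carleman theorem this happens exactly when
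\[
\sum_{k\ge1}\frac{m_{k-1}}{k\,m_k}=\infty .
\]
Otherwise $C^M$ contains nonzero functions of compact support.

\begin{theorem}\label{t=qa}
The group $\Gamma$ is globally rigid in $\Diff^M(S^1)$ if and only if $C^M$ is quasianalytic. More precisely:
\begin{enumerate}
\item If $C^M$ is quasianalytic, every faithful representation into $\Diff^M(S^1)$ is locally rigid and is conjugate in $\Diff^M(S^1)$ to a ramified lift of $\rho_n$.
\item Otherwise there is a continuum of faithful representations into $\Diff^M_+(S^1)$, no two of which are topologically conjugate.
\end{enumerate}
\end{theorem}

The analytic case is $m_k\equiv1$. Part (1) is close to \cite[Theorem 1.9]{BW}, which gives $C^\infty$ conjugacies for groups without flat elements. Part (2) requires a construction adapted to the sequence $M$.

\subsection{Classification of $C^r$ actions}

\begin{definition}
A \emph{marking} of $f\in\Diff^r(S^1)$ is a family $v=(v_p)_{p\in P}$ of nonzero tangent vectors, based on a nonempty finite $f$-invariant set $P$, such that $Df(v_p)=n\,v_{f(p)}$.
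\end{definition}

Each $p\in P$ is a periodic source. Linearization (Section~\ref{s=marked}) gives unique $C^r$ embeddings $Y_p\colon\R\to S^1$ with
\begin{equation}\label{e=Y}
Y_p(0)=p,\qquad Y_p'(0)=v_p,\qquad f(Y_p(x))=Y_{f(p)}(nx).
\end{equation}
Their images are disjoint open arcs. Let $U$ be the union of these arcs and $Q$ the finite set of their endpoints. The \emph{flow of the marking} is the continuous flow defined by
\[
\varphi^t(Y_p(x))=Y_p(x+t),\qquad \varphi^t=\id\ \text{ outside }U .
\]
A \emph{symmetry} is a homeomorphism $R$ of finite order that commutes with this flow and satisfies $fRf^{-1}=R^n$. Since $f\varphi^tf^{-1}=\varphi^{nt}$, the formulas
\[
\rho_{f,v,R}(a)=f,\qquad \rho_{f,v,R}(b)=R\,\varphi^1
\]
define a faithful action of $\Gamma$ by homeomorphisms.

Choose $k\ge1$ so that $f^k$ fixes $P$ pointwise. It then fixes $Q$ pointwise, and we define the \emph{exponent} $s(q)\in(0,\infty]$ of $q\in Q$ by
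\[
Df^k(q)=n^{-k/s(q)} .
\]
Suppose that $s=s(q)<\infty$, and let $y$ be a linearizing coordinate for $f^k$ on the basin of $q$. Each side of $q$ that lies in $U$ is parametrized by $x\mapsto Y_p(\pm x)$, $x>0$, for some $p$ and some sign. The \emph{transition map} of that side is
\[
Z(x)=|y(Y_p(\pm x))| .
\]
It is a decreasing $C^r$ diffeomorphism of $(0,\infty)$ with $Z(n^kx)=n^{-k/s}Z(x)$. This is a form of the classical Mather invariant of $f^k$.

\begin{theorem}\label{t=class}
Let $1<r\le\infty$.
\begin{enumerate}
\item Every faithful $\rho\in\mathcal R^r$ equals $\rho_{f,v,R}$ for a unique triple $(f,v,R)$. Two faithful representations are $C^r$ conjugate if and only if their triples are. The maps $R$ and $\varphi^t$ are $C^{r'}$ for all $r'<r$. They are $C^r$ if $r=\infty$ or if all exponents are finite.
\item Conversely, let $v$ be any marking of any $f\in\Diff^r(S^1)$. Let $t\ne0$, $q\in Q$ and $s=s(q)$. If $s=\infty$, then $\varphi^t$ is $r'$-flat at $q$ for all $r'<r$. If $s<\infty$, then $\varphi^t$ is $C^r$ near $q$ if and only if one of the following holds.
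\begin{itemize}
\item[\rm(A)] $s$ is an integer, $s\le r-1$, and on a two-sided neighborhood of $q$ the flow is generated by $c\,y^{s+1}\partial_y$ for some $c\neq0$.
\item[\rm(B)] $r<\infty$, and each transition map $Z$ at $q$ satisfies
\begin{equation}\label{e=B}
\|Z(\cdot+\tau)-Z\|_{C^r(K)}=O_r\big(|\tau|^{(r-1)/s}\big)\qquad(\tau\to0)
\end{equation}
on every compact interval $K\subset(0,\infty)$.
\end{itemize}
\end{enumerate}
\end{theorem}

Since $Z'\ne0$, condition (B) forces $s\ge r-1$, with strict inequality when $r$ is an integer. For $s>r-1$, \eqref{e=B} is the description by differences of the H\"older--Zygmund class of order $r+(r-1)/s$, or of the little H\"older class when $r$ is an integer. Example~\ref{ex=moduli} shows that all such maps occur as moduli.

For $r=\infty$ the classification takes a simple form.

\begin{cor}\label{c=smooth}
The faithful $C^\infty$ actions of $\Gamma$ on $S^1$ correspond bijectively to the triples $(f,v,R)$ in which $f$ and $R$ are $C^\infty$ and {\rm(A)} holds at each hyperbolic point of $Q$. In every such action $\varphi^t$ is generated by a $C^\infty$ vector field on the whole circle.
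\end{cor}

Thus nothing is required at a non-hyperbolic point of $Q$, however flat $f$ is there. By contrast, a single flat $C^\infty$ contraction need not embed in a $C^2$ flow \cite{Se}.

Following \cite{BW}, let $\sigma(\rho)$ be the supremum of those numbers $|Df^j(p)|^{1/j}$, with $f^j(p)=p$, that are at most $1$. The hypothesis of \cite[Theorem 1.3]{BW} is $\sigma(\rho)\le n^{-1/(r-1)}$ for an integer $r\geq2$, or $\sigma(\rho)<1$ for $r=\infty$. It forces (A) at every point of $Q$, and Lemma~\ref{l=ram} below then gives their conjugacy to an analytic action. Their sufficient condition for local rigidity turns out to be valid for real $r$, and also necessary.

\begin{cor}\label{c=local}
Let $1<r\le\infty$. A faithful $\rho\in\mathcal R^r$ is locally rigid if and only if $\sigma(\rho)<n^{-1/(r-1)}$, where the right side is $1$ for $r=\infty$.
\end{cor}

There is one case that Theorem~\ref{t=class}(2) does not decide exactly. If $r<\infty$ and $s=\infty$, it gives every regularity below $r$, but not $r$ itself. This loss cannot be removed. Indeed, for a fixed $f$ the answer can depend on the arithmetic of the marking, since replacing $v$ by $tv$ replaces $\varphi^1$ by $\varphi^t$.

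\begin{prop}\label{p=loss}
For each $1<r<\infty$ there is a marked $f\in\Diff^r_+(S^1)$ such that $\varphi^t$ is $C^r$ if and only if $t\in\Z[1/n]$.
\end{prop}

\subsection{Other solvable groups}

For $r\ge2$, the smoothness of the affine coordinate on $U$ follows from work of Navas \cite{Nav}; see \cite[Theorem 1.6]{BW}. The argument uses theorems of Szekeres and Kopell that are not available below $C^2$. In class $C^1$, Guelman and Liousse \cite{GL}, building on Cantwell and Conlon \cite{CC}, obtained a semiconjugacy to the affine action. Bonatti, Monteverde, Navas and Rivas \cite{BMNR} showed that it is a conjugacy and preserves interior multipliers, but need not be smooth. They asked what happens in class $C^{1+\tau}$ \cite[\S1.2]{BMNR}. Mann and Wolff \cite[Proposition 4.1]{MW} treated that class for $\BS(1,n)$ enlarged by a second homothety. (Smooth Baumslag--Solitar actions on the interval are also the subject of the preprint \cite{GR}, which we have not been able to consult.)

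The next theorem answers the question for all nonabelian affine groups. A modulus of continuity $\omega$ is \emph{Dini} if $\int_0^1\omega(t)\,dt/t<\infty$.

\begin{theorem}\label{t=dini}
Let $G<\Diff^1_+([0,1])$, and let $\xi\colon(0,1)\to\R$ be a monotone map that semiconjugates $G$ to a nonabelian group of affine maps.
\begin{enumerate}
\item If each element of $G$ has Dini continuous derivative, then $\xi$ is a $C^1$ diffeomorphism. If $G<\Diff^r_+([0,1])$ with $r>1$, then $\xi$ is a $C^r$ diffeomorphism.
\item For every concave modulus $\omega$ that is not Dini, there is such a group $G\cong\BS(1,n)$ whose elements have derivatives with modulus $O(\omega)$, and for which $\xi$ is not a $C^1$ diffeomorphism.
\end{enumerate}
\end{theorem}

By \cite[Theorem A]{BMRT}, a finitely generated virtually solvable subgroup of $\Diff^1_+([0,1])$ without interior global fixed points is semiconjugate to an affine group. So if such a group is of class $C^r$ with $r>1$, it is either semiconjugate to a group of translations or $C^r$ conjugate on $(0,1)$ to an affine group.

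\section{Introduction to marked diffeomorphisms}\label{s=marked}

For finite $r$, let $\|u\|_r$ be the maximum of the sup norms of the derivatives of order at most $r$ and, if $r\notin\Z$, of the H\"older seminorm of the top derivative. We use three standard consequences of the chain rule and interpolation.
\begin{itemize}
\item[(H1)] Let $r\ge1$ and $B\ge2$. If $H$ is a diffeomorphism between intervals with $\|H\|_r\le B$ and $|H'|\ge1/B$, then $u\mapsto u\circ H^{\pm1}$ has norm at most $B^{C(r)}$ on $C^r$.
\item[(H2)] If $r'<r$ and $|\tau|\le1$, then $\|u(\cdot+\tau)-u\|_{r'}\le C|\tau|^{\min(1,r-r')}\|u\|_r$.
\item[(H3)] Let $r>1$, $\eps>0$ and $0<\mu\le1$. Let $F$ be a self-map of $[0,1]$ or $[-1,1]$ that fixes $0$ and is sufficiently $C^r$ close to $y\mapsto\mu y$. Then $u\mapsto u\circ F$ has norm at most $1+\eps$ on $C^r$. If $\mu<1$, it is a strict contraction of the space of $C^{r-1}$ functions vanishing at $0$, normed without the term $\sup|u|$.
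\end{itemize}
A $C^r$ germ attracted to $0$ satisfies the hypothesis of (H3) after a linear rescaling. This gives Sternberg's theorem \cite{St} for all real $r>1$.

\begin{lemma}\label{l=lin}
Let $F$ be a $C^r$ diffeomorphism with a fixed point of multiplier $\mu\in(0,1)$. There is a $C^r$ coordinate $y$ on its immediate basin with $y\circ F=\mu y$. Every $C^1$ coordinate with this property is a constant multiple of $y$.
\end{lemma}

\begin{proof}
Put the fixed point at $0$ and suppose $r<\infty$. By (H3), $u=\sum_{j\ge0}\log(F'/\mu)\circ F^j$ converges in $C^{r-1}$ near $0$. Then $y=\int_0e^u$ satisfies $y\circ F=\mu y$, and this equation extends $y$ to the basin. A map that is differentiable at $0$ and commutes with multiplication by $\mu$ is linear. This proves uniqueness, which also settles the case $r=\infty$.
\end{proof}

Given a marking, apply the lemma to $f^{-k}$ at $p$, and let $Y_p$ be the inverse coordinate, normalized by $Y_p'(0)=v_p$. Uniqueness gives \eqref{e=Y}. Write $\xi\colon U\to\R$ for the map equal to $Y_p^{-1}$ on each arc.

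A symmetry $R$ is conjugate to $R^n$, so its order is prime to $n$. Hence $R$ commutes with $f^k$, after $k$ is replaced by a multiple. It therefore preserves $P=U\cap\Fix(f^k)$, and $R\circ Y_p=Y_{R(p)}$. Thus
\begin{equation}\label{e=xi}
\xi\circ f=n\xi,\qquad \xi\circ\varphi^t=\xi+t,\qquad \xi\circ R=\xi .
\end{equation}

The following examples illustrate Theorem~\ref{t=class}.

\begin{example}\label{ex=flat}
Take an open arc $U$ that is not dense, and a smooth diffeomorphism $\xi\colon U\to\R$ with $|\xi|=\exp\exp(1/y)$ at small distance $y$ from either endpoint. Let $f=\xi^{-1}(n\xi)$ on $U$ and $f=\id$ elsewhere. Near an endpoint
\[
1/f(y)=1/y+\log(1+e^{-1/y}\log n),
\]
so $f$ is smooth and $\infty$-flat there. By the theorem, so is every $\varphi^t$. This is the flattening device of Muller and Tsuboi \cite{Ts}.
\end{example}

\begin{example}\label{ex=moduli}
Fix $0<s<\infty$. Let $Z_+$ and $Z_-$ be decreasing $C^r$ diffeomorphisms of $(0,\infty)$ with $Z_\pm(nx)=n^{-1/s}Z_\pm(x)$. Give $\RP$ the $C^r$ structure with two charts: $x$, and $y=\mp Z_\pm(\pm x)$ for $\pm x>0$, with $y(\infty)=0$. Then $x\mapsto nx$ is $C^r$ and has transition maps $Z_\pm$.

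Only the identity commutes with $\rho_n$. So the theorem lists the $C^r$ conjugacy classes of $C^r$ actions that are topologically conjugate to $\rho_n$ and have exponent $s$:
\begin{itemize}
\item if $s>r-1$, or if $s=r-1\notin\Z$, they correspond bijectively to the pairs $(Z_+,Z_-)$ satisfying \eqref{e=B}, up to a common positive factor;
\item if $s$ is an odd integer and $s\le r-1$, there is one class;
\item in all other cases there is none.
\end{itemize}
\end{example}

\section{A dilation and a translation: the central technical results}

Throughout this section $\lambda>1$ is real.

\subsection{The interior of an arc}

\begin{prop}\label{p=int}
Let $f,g\in\Diff^1_+([0,1])$ have Dini continuous derivatives. Let $\xi\colon(0,1)\to\R$ be a nondecreasing surjection with $\xi\circ f=\lambda\xi$ and $\xi\circ g=\xi+1$. Then $\xi$ is a $C^1$ diffeomorphism. If $f$ is $C^r$, then so is $\xi$.
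\end{prop}

The first step of the proof adapts the displacement estimates of \cite{CC,BMNR}. The last is a rescaling argument in the spirit of Shub and Sullivan \cite{SS}.

\begin{proof}
Replacing $g$ by $fgf^{-1}g^{-1}$ and $\xi$ by $\xi/(\lambda-1)$, we may assume $g'(1)=1$.

\emph{Step 1: multipliers.} Put $g_j=f^{-j}gf^j$ and $d_j=g_j-\id$. Then $\xi\circ g_j=\xi+\lambda^{-j}$, so $d_j>0$ on $(0,1)$. For fixed positive integers $i,i'$ we have, as $y\to1$,
\[
g_1^i(y)-y=(i+o(1))\,d_1(y),\qquad g^{i'}(y)-y=(i'+o(1))\,d_0(y).
\]
Moreover $g_1^i>g^{i'}$ if $i/i'>\lambda$, and $g_1^i<g^{i'}$ if $i/i'<\lambda$. Hence $d_0(y)/d_1(y)\to\lambda$.

Let $\mu=f'(1)$. We apply the mean value theorem twice to the identity
\[
d_0(f^j(y))=f^j(g_j(y))-f^j(y).
\]
For $j=1$ it gives $d_0(f(y))/d_0(y)\to\mu/\lambda$ as $y\to1$. So $d_0(f^j(y))=(\mu/\lambda)^je^{o(j)}$, uniformly on compact subsets of $\{\xi>0\}$. For general $j$ it gives $d_0(f^j(y))=\mu^je^{o(j)}d_j(y)$ on the same sets. Therefore $d_j(y)=\lambda^{-j}e^{o(j)}$.

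In particular, the fibers of $\xi$ over $(0,\infty)$ are points. Using powers of $g$, we conclude that $\xi$ is a homeomorphism, and that $Y=\xi^{-1}$ satisfies
\begin{equation}\label{e=holder}
Y(x+\tau)-Y(x)=\tau^{1+o(1)}\qquad(\tau\downarrow0)
\end{equation}
locally uniformly in $x\in\R$.

Suppose that $W\in\langle f,g\rangle$ acts in the coordinate $\xi$ as an affine map of slope $\lambda^{-j}<1$ with fixed point $x$. By \eqref{e=holder}, the orbit of $Y(x+1)$ under $W$ approaches $Y(x)$ at the exponential rate $\lambda^{-j}$. Thus $W'(Y(x))=\lambda^{-j}$.

\emph{Step 2: distortion.} Fix an integer $A\ge\lambda$ and let $K=[0,A/(\lambda-1)]$, an interval of length greater than $1$. It is the union of its images under the maps $x\mapsto(x+i)/\lambda$, $0\le i\le A$, which correspond to the elements $f^{-1}g^i$. Let $\omega$ be a common Dini modulus for the functions $\log(f^{-1}g^i)'$, and let $\Lambda$ be a common Lipschitz constant for these elements.

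By \eqref{e=holder}, a product of $i$ of them maps $Y(K)$ onto an interval of length at most $C\lambda^{-i/2}$. So for a product $W$ of $j$ of them, and $y,y'\in Y(K)$,
\[
|\log W'(y)-\log W'(y')|\le\sum_{i\ge0}\omega\big(\min(C\lambda^{-i/2},\Lambda^i|y-y'|)\big).
\]
The right side is bounded, and tends to $0$ with $|y-y'|$ by dominated convergence. By Step~1, $\log(\lambda^jW')$ vanishes at the fixed point of $W$ in $Y(K)$. Hence the functions $\log(\lambda^jW')$ form a bounded equicontinuous family on $Y(K)$.

\emph{Step 3: rescaling.} The monotone function $Y$ has a finite derivative at some $x_*\in K$. For each $j$, choose a product $W_j$ of length $j$ and a point $x_j\in K$ with $W_j(Y(x_j))=Y(x_*)$. Along a subsequence, $x_j\to x_\infty$ and the maps $H_j=\lambda^j(W_j-Y(x_*))$ converge in $C^1(Y(K))$ to a map $H$ with $H'>0$. For $x\in K$,
\[
H_j(Y(x))=\lambda^j\big(Y(x_*+\lambda^{-j}(x-x_j))-Y(x_*)\big)\longrightarrow Y'(x_*)(x-x_\infty).
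\]
So the injective map $H\circ Y$ is affine, and $Y$ is a $C^1$ diffeomorphism on $K$. Powers of $g$ extend this to $\R$.

Finally, $\xi$ is a $C^1$ linearizing coordinate for $f^{-1}$ at $Y(0)$. The last assertion follows from Lemma~\ref{l=lin}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t=dini}(1)]
After an affine change of coordinate, $\xi$ is nondecreasing and the affine group contains $x\mapsto x+1$ and some $x\mapsto\lambda x$ with $\lambda>1$. Its orbits are dense. So $\xi$ has dense image, and is therefore continuous and onto. Apply Proposition~\ref{p=int}.
\end{proof}

\subsection{The end of an arc}

Let $F$ be a germ of $C^r$ diffeomorphism of $[0,\infty)$ at $0$. Let $Z$ be a decreasing $C^r$ diffeomorphism from a half-line $(x_0,\infty)$ onto an interval $(0,y_0)$, with $Z(\lambda x)=F(Z(x))$. Near $0$, define
\[
\varphi^t(Z(x))=Z(x+t),\qquad \Delta_t=\varphi^t-\id,\qquad X=Z'\circ Z^{-1},
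\]
and $\varphi^t(0)=0$.

\begin{prop}\label{p=end}
Let $t\ne0$.
\begin{enumerate}
\item If $F'(0)=1$, then $\varphi^t$ is $r'$-flat at $0$ for all $r'<r$. If moreover $r=\infty$, all derivatives of $X$ tend to $0$ at $0$.
\item Suppose that $F(y)=\mu y$ with $\mu=\lambda^{-1/s}$, and extend $Z$ to $(0,\infty)$ by its functional equation.
\begin{enumerate}
\item For $r<\infty$, the map $\varphi^t$ is $r$-flat at $0$ if and only if \eqref{e=B} holds. It is never $\infty$-flat.
\item If $\Delta_t(y)=cy^i+o(y^i)$ with $c\ne0$, then $i=s+1$ and $X(y)=(c/t)\,y^{s+1}$.
\end{enumerate}
\end{enumerate}
\end{prop}

\begin{proof}
(1) First let $1\le r'<r<\infty$. Fix $K=[x_1,\lambda^2x_1]$ with $x_1$ large. On a slightly larger interval put $Z_j(x)=Z(\lambda^jx)=F^j(Z(x))$. These maps tend uniformly to $0$. By (H3), for each $\eps>0$ we have $\|F^j\|_r\le C_\eps(1+\eps)^j$ on some neighborhood of $0$. Together with $F'(0)=1$, this gives
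\[
\|Z_j\|_r\le e^{o(j)},\qquad |Z_j'|\ge e^{-o(j)} .
\]
Since $\Delta_t\circ Z_j=Z_j(\cdot+t\lambda^{-j})-Z_j$, properties (H1) and (H2) yield
\[
\|\Delta_t\|_{C^{r'}(Z_j(K))}\le\lambda^{-j\min(1,r-r')}e^{o(j)} .
\]
The intervals $Z_j(K)$ cover a punctured neighborhood of $0$, consecutive ones overlap, and the bounds are summable. So $\varphi^t$ is $r'$-flat. If $r=\infty$, apply this with every finite $r$, and treat $X$ in the same way using $X\circ Z_j=\lambda^{-j}Z_j'$.

(2) The functional equation gives
\begin{equation}\label{e=scale}
\Delta_t(\mu^jy)=\mu^j\Delta_{t\lambda^{-j}}(y).
\end{equation}

(a) Let $r<\infty$. We claim that $\varphi^t$ is $r$-flat if and only if
\begin{equation}\label{e=flat}
\|\Delta_t(\mu^j\,\cdot)\|_{C^r(J)}=O_r(\mu^{jr})\qquad(j\to\infty)
\end{equation}
for every compact interval $J\subset(0,\infty)$. Necessity is Taylor's formula. Conversely, \eqref{e=flat} gives $\Delta_t^{(i)}(y)=O_r(y^{r-i})\to0$ for all integers $0\le i\le r$. This suffices if $r$ is an integer. Otherwise we also need the H\"older bound for the top derivative at pairs $y<y'$. If $y\ge\mu y'$, it follows from \eqref{e=flat} with $J=[\mu^2,1]$. If $y<\mu y'$, then $y'-y\ge(1-\mu)y'$, and it follows from the pointwise bound. This proves the claim.

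Put $\theta=(r-1)/s$, so that $\mu^{r-1}=\lambda^{-\theta}$. We have $\Delta_\tau\circ Z=Z(\cdot+\tau)-Z$. By \eqref{e=scale} and (H1), condition \eqref{e=flat} is therefore equivalent to
\begin{equation}\label{e=seq}
\|Z(\cdot+t\lambda^{-j})-Z\|_{C^r(K)}=O_r(\lambda^{-j\theta})
\end{equation}
for every compact interval $K\subset(0,\infty)$.

Clearly \eqref{e=B} implies \eqref{e=seq}. For the converse, a small $\tau$ with the sign of $t$ has a greedy expansion
\[
\tau=\sum_{j\ge j_0}e_j\,t\lambda^{-j},\qquad e_j\in\Z\cap[0,\lambda],\quad e_{j_0}\ne0 .
\]
Telescoping writes $Z(\cdot+\tau)-Z$ as a sum of small translates of the differences in \eqref{e=seq}, the $j$th occurring $e_j$ times. Applying \eqref{e=seq} on a slightly larger interval bounds its norm by $O_r(\lambda^{-j_0\theta})=O_r(|\tau|^\theta)$. The other sign of $\tau$ follows by translation.

Condition \eqref{e=B} is impossible when $\theta>1$. Hence $\varphi^t$ is not $\infty$-flat.

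(b) For fixed $y>0$ we have $\lambda^j\Delta_{t\lambda^{-j}}(y)\to tX(y)\ne0$. By \eqref{e=scale}, the left side equals $(\lambda\mu^{i-1})^j(cy^i+o(1))$. So $\lambda\mu^{i-1}=1$ and $tX(y)=cy^i$.
\end{proof}

\section{Proof of Theorem~\ref{t=class} and its corollaries}

\begin{proof}[Proof of Theorem~\ref{t=class}(2)]
On a side of $q$ that is not in $U$, the flow is the identity near $q$. On a side that is in $U$, apply Proposition~\ref{p=end} with $F=f^k$ and $\lambda=n^k$. Part (1) of that proposition settles the case $s=\infty$.

Let $s<\infty$. By part (2a), $\varphi^t$ is $r$-flat at $q$ exactly when (B) holds. Suppose that $\varphi^t$ is $C^r$ but not $r$-flat. Then $\varphi^t(y)-y=cy^i+o(y^i)$ on both sides, for some integer $i\le r$ and some $c\ne0$. So both sides lie in $U$, and part (2b) gives (A). Conversely, (A) makes $\varphi^t$ analytic in $y$.
\end{proof}

Now let $\rho\in\mathcal R^r$, and put
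\[
f=\rho(a),\qquad g=\rho(b),\qquad l=2(n^2-1),\qquad h=g^l .
\]
As $g^2$ is conjugate to $g^{2n}$, its rotation number is annihilated by $n-1$ or by $n+1$. So $h$ preserves orientation and has fixed points; in particular, it is trivial or of infinite order. Every nontrivial normal subgroup of $\Gamma$ contains a nontrivial power of $b$. Hence $\rho$ is faithful if and only if $h\ne\id$, which is an open condition. Assume that it holds, and set $U=S^1\setminus\Fix(h)$. Since $fhf^{-1}=h^n$, the map $f$ permutes the components of $U$.

The next lemma is known \cite{GL,BMNR}; we include the short proof.

\begin{lemma}\label{l=finite}
The set $U$ has finitely many components.
\end{lemma}

\begin{proof}
For a component $I$, let $\delta(I)=\sup_I|h-\id|/|I|\in(0,1]$. As $|I|\to0$, we have $h'=1+o(1)$ on $I$, and the distortion of $f^{-1}$ on $I$ is $1+o(1)$. Since $f^{-1}$ conjugates $h^n|_I$ to $h|_{f^{-1}(I)}$, it follows that $\delta(f^{-1}(I))=(n+o(1))\delta(I)$. So $\delta(f^{-1}(I))\ge\frac32\delta(I)$ for all $I$ outside a finite set $\mathcal E$ of components. As $\delta\le1$, every backward orbit of components visits $\mathcal E$ infinitely often. Thus every component lies on a periodic orbit that meets $\mathcal E$.
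\end{proof}

\begin{proof}[Proof of Theorem~\ref{t=class}(1)]
Choose an even $k>0$ such that $F=f^k$ preserves each component $I$ of $U$, and put $\lambda=n^k$. The roots $F^{-j}hF^j$ of $h$ generate a group $\{h^t:t\in\Z[1/n]\}$ that acts freely on $I$, and $Fh^tF^{-1}=h^{\lambda t}$. Orient $I$ so that $h$ moves points forward, fix $y_0\in I$, and set
\[
\xi_0(y)=\sup\{t:h^t(y_0)\le y\}.
\]
This function is nondecreasing and satisfies $\xi_0\circ h^t=\xi_0+t$. Since $\Z[1/n]$ is dense, these two properties make it continuous and onto, and determine it up to an additive constant. The function $\lambda^{-1}\xi_0\circ F$ has the same properties. So after adding a constant we have $\xi_0\circ F=\lambda\xi_0$. By Proposition~\ref{p=int}, $\xi_I=l\xi_0$ is a $C^r$ diffeomorphism $I\to\R$ with
\[
\xi_I\circ h=\xi_I+l,\qquad \xi_I\circ F=\lambda\xi_I .
\]

It is the only such homeomorphism, because these equations prescribe its inverse on $l\,\Z[1/n]$. The map $n^{-1}\xi_{f(I)}\circ f$ satisfies the same equations, so $\xi_{f(I)}\circ f=n\xi_I$. The maps $\xi_I^{-1}$ are therefore the maps $Y_p$ of a marking $v$ of $f$. Its flow satisfies
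\begin{equation}\label{e=roots}
\varphi^{l/n^j}=f^{-j}g^lf^j\qquad(j\ge0).
\end{equation}

The normal closure of $b$ in $\Gamma$ is abelian. So $g$ commutes with the maps \eqref{e=roots}, and by continuity with the whole flow. Put $R=g\varphi^{-1}$. Then $R^l=\id$ and $fRf^{-1}=R^n$, so $\rho=\rho_{f,v,R}$.

For any triple representing $\rho$, formula \eqref{e=roots} holds once $l$ is a multiple of the order of $R$. Hence $\rho$ determines the flow, and with it $R$ and $U$. It also determines $P$, the set of periodic points of $f$ in $U$, and the velocities $v_p$ of the flow there. This proves uniqueness, and the statement about conjugacy follows.

Each $\varphi^t$ is $C^r$ off $Q$. At a point of finite exponent, $\varphi^l=h$ is $C^r$, and conditions (A) and (B) do not involve $t$. The regularity assertions now follow from part (2) and the formula $R=g\varphi^{-1}$.
\end{proof}

Corollary~\ref{c=smooth} is the case $r=\infty$ of the theorem. The generator of the flow is smooth at $Q$ by (A) and Proposition~\ref{p=end}(1).

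Call a faithful $\rho\in\mathcal R^r$ \emph{ramified} if (A) holds at every point of $Q$. This is automatic if all exponents are less than $r-1$.

\begin{lemma}\label{l=ram}
If $\rho$ is ramified, then $S^1=U\cup Q$, the periodic points of $f$ are the points of $P\cup Q$, and $\rho$ is $C^r$ conjugate to an analytic representation. A topological conjugacy between ramified representations that preserves exponents is linear in the linearizing coordinates at each periodic point. In particular it is a $C^r$ diffeomorphism.
\end{lemma}

\begin{proof}
By (A), the closure of $U$ is open, which gives the first two assertions. Near $q\in Q$, integrating (A) and using $\xi\circ f^k=n^k\xi$ gives
\begin{equation}\label{e=power}
\xi=-1/(cs\,y^s).
\end{equation}
So the maps $Y_p^{-1}$ and the coordinates $y$ form an analytic atlas. The flow is analytic in it. By \eqref{e=xi} and \eqref{e=power}, the maps $f$ and $R$ are linear in these charts. Since the circle has a unique analytic structure up to isomorphism, $\rho$ is $C^r$ conjugate to an analytic representation.

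A topological conjugacy $H$ preserves the flows, by \eqref{e=roots}, and the sets $P$. So it preserves $\xi$. If it preserves exponents, \eqref{e=power} shows that it is also linear in the coordinates $y$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c=local}]
Suppose that $\sigma(\rho)<n^{-1/(r-1)}$. Then all exponents are less than $r-1$, so $\rho$ is ramified and $f$ is Morse--Smale. A $C^1$ nearby $\tilde\rho\in\mathcal R^r$ is faithful and has nearby periodic points and multipliers. It is therefore ramified, with the same integer exponents. Its generators permute the arcs in the same way, and $\tilde\rho(b^l)$ moves each arc in the same direction as $\rho(b^l)$. By \eqref{e=xi}, the maps $\tilde Y_{\tilde p}\circ Y_p^{-1}$ fit together into a topological conjugacy. It is $C^r$ by Lemma~\ref{l=ram}.

Now suppose that $\sigma(\rho)\ge n^{-1/(r-1)}$. Then some exponent is at least $r-1$. Otherwise $\rho$ would be ramified, and $\sigma(\rho)=\max_Q n^{-1/s(q)}$ would be too small.

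Let $e\colon\Gamma\to\Z$ be the homomorphism with $e(a)=1$ and $e(b)=0$. For $\gamma$ in the stabilizer of $q\in Q$,
\begin{equation}\label{e=char}
\log|D\rho(\gamma)(q)|=-e(\gamma)\log n/s(q).
\end{equation}
Indeed, both sides are homomorphisms, and they agree on $a^k$. They vanish on $b^l$, which is conjugate under $a^k$ to $b^{ln^k}$. These two elements generate a subgroup of finite index. We distinguish two cases.

\emph{Case 1: $U$ is dense.} Let $\mathcal O$ be the $\Gamma$-orbit of a point of exponent $s\ge r-1$. We change the smooth structure at each point of $\mathcal O$ by choosing a new coordinate $\tilde y$, whose sign records the side.
\begin{itemize}
\item If $r<\infty$, take $\tilde y=\pm|\xi|^{-1/\tilde s}$. Here $\tilde s\in(r-1,\infty)$ is not an exponent of $\rho$, and $\delta=|1/s-1/\tilde s|$ is as small as we wish.
\item If $r=\infty$, take $\tilde y=\pm(\log|\xi|)^{-1/j}$. Here $j>0$ is even, and $f^k-\id$ does not vanish to order exactly $j+1$ at any point of $Q$. Put $\tilde s=\infty$ and $\delta=0$.
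\end{itemize}
In the new coordinates $f$ and $R$ are smooth, by \eqref{e=xi}, and $\varphi^1$ is $r$-flat, by Proposition~\ref{p=end}. We obtain a $C^r$ action $\tilde\rho$. It is not $C^r$ conjugate to $\rho$, because it has a new exponent or a new order of tangency. We show that it has conjugates close to $\rho$.

Let $z$ be arc length on the original circle. On a punctured neighborhood of $\mathcal O$ put $w=\log|d\tilde y/dz|$. The function $w\circ\rho(\gamma)-w$ extends continuously to $\mathcal O$, where it is the difference of the logarithmic derivative cocycles of $\tilde\rho$ and $\rho$. A cocycle over a single orbit is determined, up to a coboundary, by its restriction to a stabilizer. So by \eqref{e=char}, after multiplying $\tilde y$ by a positive constant at each point of $\mathcal O$,
\[
w\circ\rho(\gamma)-w\longrightarrow e(\gamma)(1/s-1/\tilde s)\log n\qquad\text{at }\mathcal O .
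\]
Summing along orbits of $f$ gives $|w|\le(\delta+o(1))\log|\xi|$ near $\mathcal O$.

Fix a smooth $\chi\colon\R\to[0,1]$ that equals $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For large $T$, put $w_T=\chi(T^{-1}\log|\xi|)\,w$ near $\mathcal O$, and $w_T=0$ elsewhere. Near $\mathcal O$ the generators change $\log|\xi|$ by a bounded amount. Hence, for $\gamma=a,b$,
\[
\sup|w_T\circ\rho(\gamma)-w_T|\le C\delta+o(1)\qquad(T\to\infty),
\]
with $C$ independent of $\delta$.

Let $H_T$ be the circle homeomorphism that fixes a base point and has derivative proportional to $e^{w_T}$. It is a $C^r$ diffeomorphism from the new structure to the old one. It tends uniformly to the identity, since $e^{w_T}\le1+e^w$ and $e^w$ is integrable. Finally,
\[
\log|D(H_T\rho(\gamma)H_T^{-1})|\circ H_T=\log|D\rho(\gamma)|+w_T\circ\rho(\gamma)-w_T .
\]
So $H_T\rho H_T^{-1}\in\mathcal R^r$, which is $C^r$ conjugate to $\tilde\rho$, is arbitrarily $C^1$ close to $\rho$ for small $\delta$ and large $T$.

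\emph{Case 2: $V=S^1\setminus\overline U$ is nonempty.} On $V$ the map $g=R$ has finite order. If $\psi\in\Diff^r(S^1)$ is supported in $V$ and commutes with $R$, then $(f\psi,g)$ is again a representation.

Suppose first that $f$ has a periodic point $z\in V$. Choose $\psi$ to fix the points of the $R$-orbit of $z$ with derivative $e^\eps$, and to be supported in a small neighborhood of them. To make $\psi$ commute with $R$, define it near $z$ and transport it by $R$. If $R$ is a reflection fixing $z$, take $\psi$ odd in a coordinate that linearizes $R$. As $\eps$ varies near $0$, the Lyapunov exponent of $z$ for $f\psi$ fills an interval. But $f$ has only countably many hyperbolic periodic points. So there are arbitrarily small perturbations in uncountably many conjugacy classes.

If there is no such $z$, we first create one. Both endpoints of a component $J$ of $V$ have multiplier at most $1$. They cannot both be hyperbolic sinks, so one of them, $q$, has $s(q)=\infty$. Let $j>0$ be minimal such that some $F=g^if^j$ fixes $q$ and preserves orientation. By \eqref{e=char}, $F'(q)=1$. If $z\in J$ is at small distance $d$ from $q$, then $|F^{-1}(z)-z|=o(d)$. So there is a $C^1$ small $\psi$, supported within $d/2$ of $z$, with $\psi(z)=F^{-1}(z)$. Extend it to the disjoint $R$-translates of this support so that it commutes with $R$. By minimality of $j$, we have $(f\psi)^j(z)=R^{-i}(z)$. Since $f\psi$ normalizes the finite group $\langle R\rangle$, the point $z$ is periodic for $f\psi$. The preceding paragraph now applies.
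\end{proof}

\section{Proof of Theorem~\ref{t=qa}}

\subsection{Quasianalytic classes}

We need linearization in $C^M$. Much more general results are known \cite{Po}; here is a direct proof in dimension one.

\begin{lemma}\label{l=linM}
If the map $F$ in Lemma~\ref{l=lin} is of class $C^M$, then so is $y$.
\end{lemma}

\begin{proof}
For a function $u$ on an interval $J$, put
\[
N_{u,J}(t)=\sum_{k\ge1}\frac{\sup_J|u^{(k)}|}{k!\,m_k}\,t^k .
\]
The sequence $\log m_{i+1}$, $i\ge0$, is convex and starts at $0$, so it is superadditive. Hence $m_jm_{k_1}\cdots m_{k_j}\le m_{k_1+\dots+k_j}$ when all $k_i\ge1$. Fa\`a di Bruno's formula then gives $N_{u\circ w,J}\le N_{u,w(J)}\circ N_{w,J}$.

Write $F(z)=\mu z+u(z)$, and choose $\kappa$ with $\kappa^2<\mu<\kappa<1$. On a small interval $J$ centered at $0$, and for small $t$, we have $N_{F,J}(t)\le\kappa t$. Thus $N_{F^j,J}(t)\le\kappa^jt$. Since $|u'|\le C\kappa^j$ on $F^j(J)$, we get $N_{u\circ F^j,J}(t)\le C\kappa^{2j}$. The linearizing coordinate
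\[
y=\lim_j\mu^{-j}F^j=\id+\sum_{j\ge0}\mu^{-j-1}\,u\circ F^j
\]
therefore has $N_{y,J}(t)<\infty$. It is $C^M$ near $0$, and hence on the basin.
\end{proof}

Let $C^M$ be quasianalytic, and let $\rho$ be a faithful representation into $\Diff^M(S^1)$. The map $g^l=\varphi^l$ is not the identity, so it is nowhere $\infty$-flat. By Theorem~\ref{t=class} with $r=\infty$, all exponents are finite and $\rho$ is ramified. By Lemma~\ref{l=ram} and \cite[Theorem 1.1]{BW}, it is $C^\infty$ conjugate to a ramified lift of $\rho_n$. By Corollary~\ref{c=local}, it is locally rigid in $\mathcal R^\infty$.

A $C^\infty$ conjugacy between two ramified $C^M$ representations is linear in the linearizing coordinates. These cover the circle and are $C^M$ by Lemma~\ref{l=linM}. So all the conjugacies above are $C^M$. This proves (1).

\subsection{Non-quasianalytic classes}

Put $b_k=m_{k-1}/m_k$. This sequence is nonincreasing and at most $1$, and we now assume $\sum b_k/k<\infty$. We construct a coordinate at $x=+\infty$ in which $f(x)=nx$ and $g(x)=x+1$ are both $\infty$-flat and of class $C^M$.

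If $N\ge1$ and $\varrho\ge\max(b_{\lceil\sqrt N\rceil},1/N)$, then for all $k\ge0$,
\begin{equation}\label{e=weight}
\frac{\varrho^{-k}}{m_k}=\prod_{i=1}^k\frac{b_i}{\varrho}\le N^{\sqrt N}.
\end{equation}
Indeed, fewer than $\sqrt N$ of the factors exceed $1$, and each is at most $N$.

For $L\ge1$ define
\[
\beta(L)=b_{\lceil e^{L/2}\rceil}+\frac{b_{\lceil\sqrt L\rceil}}{L}+\frac1{L^2}.
\]
This function is nonincreasing. It is integrable, since the substitutions $u=e^{L/2}$ and $u=\sqrt L$ bound the integral of each of the first two terms by $2\int_1^\infty b_{\lceil u\rceil}\,du/u$. So the numbers $c_j=2^j\beta(2^j)$, $j\ge0$, are summable. On the half-plane $\operatorname{Re}\zeta>0$ put
\[
\Phi(\zeta)=\sum_{j\ge0}\frac{2^jc_j}{2^j+\zeta},\qquad
D(\zeta)=-\Phi'(\zeta)=\sum_{j\ge0}\frac{2^jc_j}{(2^j+\zeta)^2}.
\]
On the positive real axis $\Phi$ decreases to $0$ and $D$ is bounded. The term with $2^j\le L<2^{j+1}$ shows that $9D(L)\ge\beta(L)$.

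Comparing the series term by term gives
\[
|D(\zeta)-D(L)|\le D(L)/4\qquad\text{for }|\zeta-L|\le L/10 .
\]
So $\Phi$ is injective on that disc. For $d\le L/10$, the image of the disc of radius $d$ about $L$ contains the disc of radius $dD(L)/2$ about $\Phi(L)$.

Our coordinate is $y=\Phi(\log\log x)$. In the variable $\zeta=\log\log x$, the maps $f$ and $g$ are
\[
\zeta\mapsto\zeta+\log(1+e^{-\zeta}\log n),\qquad
\zeta\mapsto\zeta+\log\big(1+e^{-\zeta}\log(1+\exp(-e^\zeta))\big).
\]
Let $L$ be large. On $|\zeta-L|\le L/20$, the first map is holomorphic and moves points by at most $e^{-L/2}$. On $|\zeta-L|\le1/2$ we have $\operatorname{Re}e^\zeta\ge e^L/2$. There the second map is holomorphic and moves points by at most $\exp(-e^L/2)$. Cauchy's estimates in the coordinate $y$ give, at $y=\Phi(L)$ and for all $k\geq0$,
\begin{align*}
|(f-\id)^{(k)}(y)|&\le C\,k!\,(LD(L)/40)^{-k}\,e^{-L/2},\\
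|(g-\id)^{(k)}(y)|&\le C\,k!\,(D(L)/4)^{-k}\exp(-e^L/2).
\end{align*}
Apply \eqref{e=weight} to the first line with $N=L$ and $\varrho=9LD(L)$, and to the second with $N=e^L$ and $\varrho=9D(L)$. The definition of $\beta$ makes both choices admissible. Each right side is then at most
\[
C\,360^k\,k!\,m_k\,N^{\sqrt N}e^{-N/2}.
\]
Since $N^{\sqrt N}e^{-N/2}\to0$, both maps extend by the identity across $y=0$ as $C^M$ maps. The same estimates hold for $x\mapsto x-1$, which takes care of the end $-\infty$.

Using $C^M$ cutoff functions, choose a $C^M$ diffeomorphism $\R\to(0,1)$ equal to $\Phi(\log\log|x|)$ near $-\infty$ and to $1-\Phi(\log\log x)$ near $+\infty$. Use it to transport $f$ and $g$ to $(0,1)\subset\R/2\Z$, and put $g=\id$ on $[1,2]$. The relation $fgf^{-1}=g^n$ holds however we extend $f$ to $[1,2]$.

Let $\vartheta\in C^M(\R)$ vanish on $(-\infty,0]$ and be positive on $(0,\infty)$. A suitable translate of a primitive of the square of a bump function will do. Let $E\subset[1,2]$ be a closed set containing $1$ and $2$, with complementary intervals $(\alpha_i,\alpha_i')$. On $[1,2]$ set
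\[
f(z)=z+\eps\sum_i2^{-i}\,\vartheta(z-\alpha_i)\,\vartheta(\alpha_i'-z).
\]
The products satisfy uniform $C^M$ bounds. So for small $\eps>0$ we obtain a faithful representation into $\Diff^M_+(S^1)$ with
\[
\Fix(g)=[1,2],\qquad \Fix(f)\cap\Fix(g)=E .
\]
There is a continuum of sets $E$ that are inequivalent under homeomorphisms of $[1,2]$. For example, encode binary sequences by increasing sequences of points and intervals that accumulate at $2$. This proves (2). \qed

\section{Proofs of Proposition~\ref{p=loss} and Theorem~\ref{t=dini}(2)}

Both examples come from conjugating a smooth action by an irregular map whose irregularity is almost invariant under the generators. Spreading a perturbation slowly along an orbit is an idea found in Sergeraert \cite{Se} and Eynard-Bontemps \cite{Ey}.

\begin{proof}[Proof of Proposition~\ref{p=loss}]
Let $f_0$ and $\varphi_0^t$ be the maps of Example~\ref{ex=flat}. We work near the end $y=0$ where $\xi=\exp\exp(1/y)$.

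For a large integer $K$, let $\Omega_K$ be the value of $|\xi'|$ at the point where $\xi=n^K$. On the region $n^{K-1}\le\xi\le n^{K+1}$, the derivative $|\xi'|$ is comparable to $\Omega_K$, and $|\xi^{(j)}|\le C_j\Omega_K^j$. By the chain rule and interpolation,
\[
\|u\circ\xi\|_r\le C\,\Omega_K^r\,\|u\|_{\lceil r\rceil}
\]
for every smooth $u$ supported in $[n^{K-1},n^{K+1}]$. Fix a smooth $\chi$ supported in $(1,2)$ and equal to $1$ on $[5/4,7/4]$, and put
\[
\zeta_K=\Omega_K^{-r}\,\chi(n^{-K}\xi)\,\sin(2\pi\xi).
\]
Then $\|\zeta_K\|_r\le C$. As $K\to\infty$, we have $\|\zeta_K\|_1\to0$, because $r>1$. Also $\|\zeta_K\circ\varphi_0^j-\zeta_K\|_r\to0$ for each fixed integer $j$, because $\varphi_0^j$ changes only the factor $\chi$.

For $L\ge1$ put $B_L=\log(L+2)$ and
\[
\eta_L=B_L\sum_{i=0}^{2L}\Big(1-\frac{|i-L|}{L}\Big)\,\zeta_{K_L}\circ f_0^i .
\]
The summands are supported in disjoint intervals, and the $C^r$ norm of any such sum is at most twice the largest norm of a summand. Recall that $f_0$ is $\infty$-flat at $0$ and that $f_0^i\varphi_0^t=\varphi_0^{n^it}f_0^i$. So we can choose $K_L\ge K_{L-1}+2L+2$ growing so fast that the following hold.
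\begin{itemize}
\item The interval $J_L=\{n^{K_{L-1}+1}\le\xi\le n^{K_L+1}\}$ lies in $(0,2^{-L}]$. On it, $\|f_0^i-\id\|_{\lceil r\rceil}\le1/2$ for $0\le i\le2L+1$.
\item $\|\eta_L\|_1\le2^{-L}$ and $\|\eta_L\|_r\le CB_L$.
\item For $\gamma=f_0$ and $\gamma=\varphi_0^1$, the function $\eta_L\circ\gamma-\eta_L$ is supported in $J_L$ and has $C^r$ norm at most $CB_L/L$.
\end{itemize}

Let $\eta=\sum_L\eta_L$ and $H=\id+\eta$. This is a $C^1$ diffeomorphism of the circle, smooth except at $y=0$. Put $f=Hf_0H^{-1}$ and $\varphi^t=H\varphi_0^tH^{-1}$. For $\gamma=f_0$ or $\gamma=\varphi_0^t$, near $y=0$,
\begin{equation}\label{e=split}
H\gamma H^{-1}-\id=(\gamma-\id)\circ H^{-1}+(\eta\circ\gamma-\eta)\circ H^{-1}.
\end{equation}
By (H1), composition with $H^{-1}$ multiplies $C^r$ norms on $J_L$ by at most $(CB_L)^C$. Since $\gamma$ is flat, $\|\gamma-\id\|_{C^r(J_L)}=O(2^{-L})$. So the first term of \eqref{e=split} has summable norms on the intervals $H(J_L)$, and is $C^r$ across $0$.

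For $\gamma=f_0$ and $\gamma=\varphi_0^1$, the second term is a sum of disjointly supported smooth functions whose $C^r$ norms tend to $0$. It is therefore $C^r$ as well. Hence $f$ and $\varphi^1$ are $C^r$, and so is $\varphi^t$ for every $t\in\Z[1/n]$. The map $H\circ\xi^{-1}$ satisfies \eqref{e=Y} for $f$, so $\varphi^t$ is the flow of a marking of $f$.

Now let $t\notin\Z[1/n]$. Then $\operatorname{dist}(n^Lt,\Z)\ge1/(2n)$ for infinitely many $L$. Take such an $L$ large, and write $K=K_L$, $m=\lfloor r\rfloor$ and $x=n^L\xi$. On the interval where $\frac32n^K\le x\le\frac32n^K+m+2$,
\[
\eta\circ\varphi_0^t-\eta=B_L\Omega_K^{-r}\big(\sin2\pi(x+n^Lt)-\sin2\pi x\big).
\]
The image of this interval under $H$ has length at most $C/\Omega_K$. On that image, the second term of \eqref{e=split} has at least $m+1$ zeros and takes a value at least $cB_L\Omega_K^{-r}$, with $c>0$ independent of $L$.

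By Rolle's theorem, a function $u$ with $m+1$ zeros in an interval of length $\ell$ is bounded there by $\|u\|_r\ell^r$. Since $B_L\to\infty$, the second term is not $C^r$ near $0$. Hence $\varphi^t$ is not $C^r$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t=dini}(2)]
Let $\Gamma$ act by $\rho_n$ on $\RP$, equipped with a smooth metric $d$ of total length $1$. Let $p$ be the point $x=0$. Write $|\gamma|$ for word length, and let $\Lambda\ge1$ be a Lipschitz constant for $a^{\pm1}$ and $b^{\pm1}$. For $N\ge1$ put $\eps_N=(5\Lambda)^{-N}e^{-2N}$ and
\[
u_N(z)=\max_{\gamma\in\Gamma}\ (N-|\gamma|)_+\,\big(1-d(\gamma z,p)/\eps_N\big)_+ .
\]
Then $0\le u_N\le N=u_N(p)$, and the support of $u_N$ has measure at most $2e^{-2N}$. For each generator $\gamma$, the function $u_N\circ\gamma-u_N$ is bounded by $1$ in absolute value. It is $B^N$-Lipschitz for some constant $B\ge2$.

Multiplying $\omega$ by a constant, assume $\omega(1)\le1$. Set
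\[
A_N=\omega(B^{-2N})-\omega(B^{-2N-2}),\qquad u=\sum_{N\ge1}A_Nu_N .
\]
We have $\sum A_N\le1$. By convexity, $e^u\le1+\sum A_N(e^{u_N}-1)$, so $e^u$ is integrable. On the other hand, $u$ is lower semicontinuous and
\[
u(p)=\sum_NNA_N=\sum_N\omega(B^{-2N})=\infty,
\]
because $\omega$ is not Dini. Let $H$ be an absolutely continuous circle homeomorphism with derivative proportional to $e^u$. Its inverse is Lipschitz, and $H'(p)=\infty$.

For a generator $\gamma$, the series $c_\gamma=\sum A_N(u_N\circ\gamma-u_N)$ converges uniformly, and it equals $u\circ\gamma-u$ almost everywhere. If $d(z,z')=t>0$, then
\[
|c_\gamma(z)-c_\gamma(z')|\le\sum_NA_N\min(2,B^Nt).
\]
The terms with $B^{-2N}\le t$ add up to at most $2\omega(t)$. For the others, concavity gives $A_N\le B^{-2N}\omega(t)/t$, so they add up to at most $\omega(t)$.

By change of variables, $H\gamma H^{-1}$ is a $C^1$ diffeomorphism with derivative $(e^{c_\gamma}D\gamma)\circ H^{-1}$. This derivative has modulus $O(\omega)$. Cutting the circle at $H(\infty)$ gives the required group $G$. Its affine coordinate $\xi=H^{-1}$ has derivative $0$ at $H(p)$, so it is not a $C^1$ diffeomorphism.
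\end{proof}

\end{document}
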